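# The two regimes of aging for Bouchaud trap models on unimodular random networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify aging for symmetric Bouchaud trap models on unimodular random networks, assuming that the Green function and the range of the trap-free walk have their natural deterministic orders. If the model ages, then exactly one of two things happens. Either the Green function is slowly varying and the limit is the arcsine law, or the rescaled resistance metric spaces are tight and the limit is the aging function of the Fontes–Isopi–Newman process on each of their limit points. In the second case, convergence of all correlation functions is equivalent to Gromov-vague convergence of the normalized resistance spaces, and it forces the spectral dimension to exist. As applications, we obtain the arcsine law on transient unimodular networks and on mated-CRT maps. The proof has two main ingredients: a three-time inequality that detects returns to a trap, and a derivation of tightness of resistance spaces from the Green function at the root.

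## 1 Introduction

A glassy system ages when the time it needs to forget its state grows with the time for which it has been running. Bouchaud [Bo] isolated a mechanism for this in his trap model (BTM), in which a random walk is held at each vertex for a time whose mean is random and heavy tailed. The basic quantity is the probability of being at the same vertex at times $\theta t$ and $t$. Aging means that it has a non-trivial limit as $t\to\infty$.

Two kinds of limit are known. On $\mathbb Z^d$ with $d\ge2$, the limit is the arcsine law [BCM, BC2]. Ben Arous and Černý [BC3] gave general sufficient conditions for this behavior. Fontes and Mathieu [FM] proved it for walks on $\mathbb Z^d$ whose range satisfies a law of large numbers and whose escape probability is slowly varying. See also [GS], and [JLT] for the equilibrium time scale.

On $\mathbb Z$, the model localizes, and its limit is the Fontes–Isopi–Newman (FIN) diffusion [FIN, BC1]. Long-range versions appear in [BF]. Croydon, Hambly and Kumagai [CHK] constructed FIN processes on resistance metric spaces. Using Croydon's theorem [Cr], Noda [No] proved aging whenever the resistance spaces converge in the local Gromov–Hausdorff-vague topology and satisfy a non-explosion condition.

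As observed in [No], these results point to a division of trap models into a low-dimensional and a high-dimensional class. However, all of them give sufficient conditions. They do not exclude other forms of aging, and they do not say whether convergence of resistances is needed. In this paper we answer both questions for unimodular random networks, under one regularity assumption. Our viewpoint is close to the classification in [BCCR], where the graph is $\mathbb Z$ and the trapping mechanism varies. Here the mechanism is fixed and the graph varies.

We first fix notation. For non-negative random variables, $A_u\lesssim B_u$ means
$$\lim_{M\to\infty}\limsup_{u\to\infty}\mathbf P(A_u>MB_u)=0 .$$
We write $A_u\asymp B_u$ if also $B_u\lesssim A_u$.

**Definition 1.1 (Networks).** A network $G$ is a connected, locally finite graph with vertex set $V$ and symmetric conductances $\omega(x,y)$ that are positive exactly on the edges. Put $\omega(x)=\sum_y\omega(x,y)$ and $\mathcal E_G(f)=\frac12\sum_{x,y}\omega(x,y)(f(x)-f(y))^2$. We write $R$ for the effective resistance and $B(x,r)$ for its closed balls. A random rooted network $(G,\rho)$ is *unimodular* [AL] if it satisfies the mass transport principle
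$$\mathbf E\sum_xT(G,\rho,x)=\mathbf E\sum_xT(G,x,\rho)$$
for every non-negative, measurable, isomorphism-invariant $T$.

**Definition 1.2 (The trap model).** Let $(\tau_x)_{x\in V}$ be i.i.d. positive random variables whose tail is regularly varying with index $-\alpha$, where $\alpha\in(0,1)$. The BTM $X$ starts at $\rho$ and jumps from $x$ to $y$ at rate $\omega(x,y)/\tau_x$. The *trap-free walk* $Y$ has rates $\omega(x,y)$. Thus $X=Y\circ S^{-1}$, where $S(u)=\int_0^u\tau_{Y_v}dv$. We write $P^\tau$ for the law given $(G,\tau)$, and $\mathbf P$ for the fully averaged law.

Let $N(u)$ be the number of vertices visited by $Y$ during $[0,u]$, and set
$$p(v)=\mathbf P(Y_v=\rho\mid G),\qquad g(u)=\int_0^\infty e^{-v/u}p(v)\,dv .$$
We call $g$ *slowly varying* if $g(2u)/g(u)\to1$ in probability. Fix a continuous, strictly increasing, positive function $h$ with $b\,\mathbf P(\tau_\rho>h(b))\to1$ as $b\to\infty$. Let $a(u)$ be the lower median of $g(u)$, and define
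$$b(u)=u/a(u),\qquad c(u)=h(b(u)),\qquad t(u)=a(u)c(u).$$
One expects that by time $u$ the walk $Y$ visits about $b(u)$ vertices and spends time about $a(u)$ at each. The deepest trap it meets then has depth about $c(u)$, and the elapsed time for $X$ is about $t(u)$. We assume the two upper bounds in this picture.

**Assumption 1.3.** The network $(G,\rho)$ is infinite and unimodular, $\mathbf E\,\omega(\rho)<\infty$, and
$$g(u)\lesssim a(u),\qquad N(u)\lesssim b(u).$$

No rate of growth is prescribed for $a$. The two bounds hold on every transient network and on every transitive one; see Section 7.

**Definition 1.4 (Correlation functions).** Let $X^1,X^2,\dots$ be independent copies of $X$ under $P^\tau$, called *replicas*. For indices $i_1,\dots,i_k$ and a partition $\Pi$ of $\{1,\dots,k\}$, put
$$\Psi_t(s_1,\dots,s_k)=P^\tau\bigl(\text{the values }X^{i_1}(s_1t),\dots,X^{i_k}(s_kt)\text{ induce }\Pi\bigr).$$
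Let $\mathbf\Psi_t$ be the countable family of all these random functions. It carries the product of the topologies of locally uniform convergence on $(0,\infty)^k$. Two of its members are
$$\Phi_t(r,s)=P^\tau\bigl(X(rt)=X(st)\bigr),\qquad Q_t(r,s)=P^\tau\bigl(X^1(rt)=X^2(st)\bigr).$$

There are two limiting families.

The *arcsine family* $\mathbf\Psi^{\rm A}$ belongs to the processes $X^i(s)=(i,\inf\{v:\sigma^i(v)>s\})$, where the $\sigma^i$ are independent $\alpha$-stable subordinators. It is deterministic, $Q^{\rm A}=0$, and
$$\Phi^{\rm A}(\theta,1)=\mathrm{Asl}_\alpha(\theta):=\frac{\sin\pi\alpha}{\pi}\int_0^\theta s^{\alpha-1}(1-s)^{-\alpha}ds .$$

Let $\mathbb F$ be the class of rooted, complete, separable resistance metric spaces $\mathcal X=(F,R,\rho,\mu)$ whose measure is non-atomic, finite on balls and of full support. The *FIN family* $\mathbf\Psi^{\mathcal X}$ belongs to the process on $(F,R)$ with speed measure $\nu=\sum_iv_i\delta_{x_i}$, where $(x_i,v_i)$ is a Poisson process with intensity $\mu(dx)\,\alpha v^{-1-\alpha}dv$. Section 3 constructs this process without local compactness.

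We put
$$\mathcal X_u=\bigl(V,\ R/a(u),\ \rho,\ \#/b(u)\bigr),$$
where $\#$ is the counting measure. Convergence of spaces always refers to the Gromov-vague topology (Section 2.2). The low-dimensional regime is described by the following condition: for some $\kappa,C>0$,
$$C^{-1}K^{\kappa}\le \frac{a(Ku)}{a(u)}\le CK^{1-\kappa}\qquad\text{for all }u,K\ge1.\tag{P}$$

Our main result is the following.

**Theorem 1.5.** *Under Assumption 1.3, suppose that the BTM ages, in the sense that*
$$\Lambda(\theta)=\lim_{t\to\infty}\mathbf P\bigl(X(\theta t)=X(t)\bigr)\ \text{ exists for }\theta\in(0,1),\qquad \Lambda(0+)=0.\tag{1.1}$$
*Then exactly one of the following holds.*

**(A)** *The function $g$ is slowly varying, $\Lambda=\mathrm{Asl}_\alpha$, and $\mathbf\Psi_t\to\mathbf\Psi^{\rm A}$ in probability.*

**(F)** *Condition (P) holds and $\mathcal X_u$ is tight as $u\to\infty$. Every limit point $\mathcal X$ lies in $\mathbb F$ almost surely and satisfies $\Lambda(\theta)=\mathbf E\,\Phi^{\mathcal X}(\theta,1)$ for all $\theta$. Moreover $\Lambda\ne\mathrm{Asl}_\alpha$, and the model localizes: $\sum_xP^\tau(X(t)=x)^2\gtrsim1$.*

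The next two theorems characterize the regimes separately. They do not assume (1.1).

**Theorem 1.6.** *Under Assumption 1.3, the following are equivalent:*

1. *$g$ is slowly varying;*
2. *$\mathbf\Psi_t\to\mathbf\Psi^{\rm A}$ in probability;*
3. *$\mathbf P(X(\theta t)=X(t))\to\mathrm{Asl}_\alpha(\theta)$ for all $\theta\in(0,1)$;*
4. *$\mathbf P(X^1(t)=X^2(t))\to0$.*

The law of the FIN process does not change if $\mathcal X$ is replaced by $s\cdot\mathcal X=(F,R/s,\rho,s^\alpha\mu)$, since both the energy and $\nu$ are then multiplied by $s$. To remove this ambiguity, put $\mathcal X^\circ=s(\mathcal X)\cdot\mathcal X$, where $s(\mathcal X)$ is the unique solution of
$$s^\alpha\int\bigl(1-R(\rho,x)/s\bigr)_+\,\mu(dx)=1 .$$

**Theorem 1.7.** *Suppose that Assumption 1.3 and (P) hold.*

1. *The spaces $\mathcal X_u$ are tight as $u\to\infty$. If $u_n\to\infty$ and $\mathcal X_{u_n}\to\mathcal X$ in distribution, then $\mathcal X\in\mathbb F$ almost surely and $\mathbf\Psi_{t(u_n)}\to\mathbf\Psi^{\mathcal X}$ in distribution. In particular, $Q_t(1,1)\gtrsim1$.*
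2. *The following are equivalent:*
   - *(a) every averaged correlation function $\mathbf E\Psi_t$ converges pointwise;*
   - *(b) $\mathbf\Psi_t$ converges in distribution;*
   - *(c) $\mathcal X_u^\circ$ converges in distribution.*
3. *If these conditions hold, then so does (1.1), and there is a constant $d_s\in(0,2)$ such that $\log p(u)/\log u\to-d_s/2$ in probability.*

**Corollary 1.8.** *Under Assumption 1.3, the BTM satisfies (1.1) and all its averaged correlation functions converge if and only if either $g$ is slowly varying, or (P) holds and $\mathcal X_u^\circ$ converges in distribution.*

**Remark 1.9.** Which case of Theorem 1.5 occurs is decided by the trap-free walk, and so does not depend on $\alpha$. In case (F), convergence of resistances is necessary for convergence of all correlation functions. Compactness and non-explosion need not be assumed. Theorem 3.3 below gives a version for arbitrary sequences of recurrent networks, which contains the convergence of aging functions in [No].

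**Remark 1.10.** Some assumption is needed in Theorem 1.5. The network that equals $\mathbb Z$ or $\mathbb Z^3$ with equal probability satisfies neither (A) nor (F). We do not claim that Assumption 1.3 is minimal, and we treat only the symmetric model.

The proof is organized around
$$\xi(u)=\mathbf E\log\frac{g(2u)}{g(u)}\in[0,\log2].\tag{1.2}$$
If $\xi$ tends to zero along some sequence, then the walk does not return to old traps at those scales, and the arcsine law holds there. Aging extends this law to all scales, and a three-time inequality then forces $\xi\to0$. If instead $\xi$ is bounded below, then $g$ grows polynomially. The level sets of the Green function confine the walk to $O(b(u))$ vertices, and mass transport turns this into tightness of the resistance spaces.

Section 2 collects facts on the two topologies that we use. Section 3 constructs FIN processes and proves the convergence theorem without compactness. Section 4 relates $\xi$ to the arcsine law, and Section 5 proves tightness. The main results are proved in Section 6, and Section 7 contains applications.

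## 2 Correlation functions and the Gromov-vague topology

### 2.1 Marks

Fix $t>0$ and rates $\lambda_1,\dots,\lambda_m>0$. The *marks* of a replica are the times $T_j=t\sum_{l\le j}e_l/\lambda_l$, where the $e_l$ are independent standard exponential variables. We call $X(T_j)$ the *site* of the mark. Different replicas receive independent marks, each with its own rates.

A *pattern probability* is the $P^\tau$-probability that the sites of finitely many marks induce a given partition. In the time scale of $Y$, and given $(Y,\tau)$, the $j$-th mark is the first point after the previous mark of an independent Poisson process with intensity $\lambda_jt^{-1}\tau_{Y_v}dv$.

By reversibility and the spectral theorem, $P^\tau_x(X(s)=x)$ is non-increasing in $s$. Hence
$$\Phi_t(r,s)\ \text{ is non-increasing in }s\in[r,\infty).\tag{2.1}$$

**Lemma 2.1.** *Let $\mathbf\Psi_n$ be correlation families of trap models. Let $\mathbf\Psi$ be a random correlation family whose members are continuous, with $\Phi(s,s)=1$. If the pattern probabilities converge jointly in distribution to those of $\mathbf\Psi$, then $\mathbf\Psi_n\to\mathbf\Psi$ in distribution.*

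*Proof.* Fix the order of the times that belong to each replica. On the resulting region, the pattern probabilities are the Laplace transforms of the correlation functions. Exponentials with rational rates span a dense subspace of $L^1$, and all the functions take values in $[0,1]$. So convergence in distribution holds for the weak-$*$ topology of $L^\infty$.

Let $\mathcal A_\delta\Psi(s)$ be the average of $\Psi$ over $\prod_j(s_j-\delta,s_j)$. On functions bounded by one, $\mathcal A_\delta$ is continuous from the weak-$*$ topology to the locally uniform topology. By (2.1), $1-\Phi_n(r,s)\le1-\Phi_n(r,r')$ whenever $r<s<r'$. Therefore
$$|\Psi_n(s)-\mathcal A_\delta\Psi_n(s)|\le\sum_j\frac1\delta\int_{s_j-\delta}^{s_j}\bigl(1-\Phi_n(r,s_j)\bigr)dr\le\sum_j\bigl(1-\mathcal A_\delta\Phi_n(s_j,s_j+\delta)\bigr).$$
As $n\to\infty$ and then $\delta\to0$, the right side tends to zero in probability, uniformly on compact sets. Also $\mathcal A_\delta\Psi\to\Psi$ locally uniformly. Now apply [Bi, Theorem 3.2]. ∎

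We shall use two consequences of regular variation [BGT]. As $b\to\infty$,
$$b\,\mathbf P\bigl(\tau_\rho>\varepsilon h(b)\bigr)\to\varepsilon^{-\alpha},\qquad \frac{b}{h(b)}\,\mathbf E\bigl[\tau_\rho;\ \tau_\rho\le\varepsilon h(b)\bigr]\to\frac{\alpha\,\varepsilon^{1-\alpha}}{1-\alpha}.\tag{2.2}$$
In particular, if $W$ is independent of the traps and $|W|\lesssim b$, then $\tau(W):=\sum_{x\in W}\tau_x\lesssim h(b)$.

### 2.2 The Gromov-vague topology

Consider rooted, complete, separable metric spaces with a measure that is finite on balls. Such spaces converge *Gromov-vaguely* if, for all $k$ and all but countably many $r$, the image of $(\mu|_{B(\rho,r)})^{\otimes k}$ under the map that records the distances among $\rho,x_1,\dots,x_k$ converges weakly. Equivalently, the supports and roots embed isometrically in one rooted space in which the measures, restricted to such balls, converge weakly. This topology is Polish [ALW1, Sections 2 and 4].

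We use the following criterion ([ALW1, Section 4] and [GPW, Theorem 3 and Proposition 7.1]). A sequence of random spaces is tight if, for all $r,\varepsilon>0$, two quantities are tight: the mass of $B(\rho,r)$, and the number of $\varepsilon$-balls needed to cover all but $\varepsilon$ of this mass.

## 3 Resistance forms and FIN processes

### 3.1 Construction

A metric is a *resistance metric* if its restriction to every finite set is the effective resistance of a network on that set. Let $\mathcal X\in\mathbb F$. By [Ki, Section 2.3], there is an associated resistance form $(\mathcal E,\mathcal F)$ with the following properties.

- $R(x,y)$ is the best constant in $|f(x)-f(y)|^2\le R(x,y)\mathcal E(f)$.
- Minimizing $\mathcal E$ with prescribed values on a finite set gives the energy of the network on that set.
- The unit contraction does not increase $\mathcal E$, and $\mathcal E(f\wedge f')\le\mathcal E(f)+\mathcal E(f')$.

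Let $Z$ be the set of atoms of $\nu$, which is almost surely dense, and let $\nu_z$ be the mass at $z$. For non-empty $A\subseteq Z$ and $\lambda>0$, put
$$\mathcal E^A_\lambda(f)=\mathcal E(f)+\lambda\sum_{z\in A}\nu_zf(z)^2 .$$
The functions in $\mathcal F$ on which this is finite form a Hilbert space with a reproducing kernel $U^A_\lambda$. We have $0\le U^A_\lambda(x,y)\le U^A_\lambda(x,x)$ and
$$1/U_\lambda^A(x,x)=\inf\{\mathcal E^A_\lambda(f):f(x)=1\}.\tag{3.1}$$
When $A=Z$ we omit it, and we write $\mathcal D=\mathcal F\cap L^2(\nu)$. We say that $(\mathcal X,\nu)$ is *recurrent* if $U_\lambda(\rho,\rho)\to\infty$ as $\lambda\downarrow0$.

**Lemma 3.1.** *If finite sets $A$ increase to $Z$, then $U^A_\lambda\to U_\lambda$ pointwise.*

*If $(\mathcal X,\nu)$ is recurrent, then $(\mathcal E,\mathcal D)$ is a Dirichlet form on $L^2(\nu)$. Let $(P_s)$ be its semigroup, and put $P_s(x,z)=(P_s1_z)(x)$ for $x\in F$ and $z\in Z$. Then $P_s(x,z)$ is continuous in $s>0$, $P_{0+}(z,z)=1$, $\sum_zP_s(x,z)=1$, and*
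$$\int_0^\infty\lambda e^{-\lambda s}P_s(x,z)\,ds=\lambda U_\lambda(x,z)\nu_z,\tag{3.2}$$
$$R(x,y)=\lim_{\lambda\downarrow0}\bigl(U_\lambda(x,x)+U_\lambda(y,y)-2U_\lambda(x,y)\bigr).\tag{3.3}$$

*Proof.* The function $f_A=U^A_\lambda(x,\cdot)$ is the unique maximizer of $2f(x)-\mathcal E^A_\lambda(f)$. For $A\subseteq A'$,
$$\mathcal E^A_\lambda(f_A-f_{A'})\le U^A_\lambda(x,x)-U^{A'}_\lambda(x,x).$$
So $f_A$ converges pointwise and in energy. By Fatou's lemma the limit maximizes $2f(x)-\mathcal E_\lambda(f)$. This proves the first assertion.

Now assume recurrence, and put $\varphi_\lambda=U_\lambda(\rho,\cdot)/U_\lambda(\rho,\rho)\in\mathcal D$. It takes values in $[0,1]$, and $\mathcal E(\varphi_\lambda)\to0$ as $\lambda\downarrow0$. Hence $\varphi_\lambda\to1$ pointwise. If $f\in\mathcal F$ takes values in $[0,1]$, then $f\wedge\varphi_\lambda$ lies in $\mathcal D$, converges to $f$ pointwise, and has energy at most $\mathcal E(f)+o(1)$. The bracket in (3.3) equals $\sup_{f\in\mathcal D}|f(x)-f(y)|^2/\mathcal E_\lambda(f)$, so (3.3) follows.

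Fix $z\in Z$ and $\lambda$ with $\varphi_\lambda(z)>0$. Choose $f$ as above, equal to one at $z$ and to zero on a finite set that increases to $Z\setminus\{z\}$. Then $f\wedge\varphi_\lambda\to\varphi_\lambda(z)1_z$ in $L^2(\nu)$. Thus $\mathcal D$ is dense, and the closed Markovian form $(\mathcal E,\mathcal D)$ is a Dirichlet form.

The semigroup is strongly continuous and maps $L^2(\nu)$ into $\mathcal D$, continuously in $s>0$. This gives the continuity statements. The sub-Markov property and (3.2) hold for $x\in Z$, and extend to $F$ by continuity. Finally, letting $\lambda'\downarrow0$ in $\varphi_{\lambda'}(x)=\mathcal E_\lambda(U_\lambda(x,\cdot),\varphi_{\lambda'})$ gives $\lambda\sum_zU_\lambda(x,z)\nu_z\ge1$. Since $\sum_zP_s(x,z)$ is at most one and non-increasing in $s$, it equals one. ∎

In the recurrent case, the *FIN process* is the Markov chain on $Z$ with entrance law $P_s(\rho,\cdot)$ and transition function $P_s$. For $r\le s$,
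$$\Phi^{\mathcal X}(r,s)=\sum_zP_r(\rho,z)P_{s-r}(z,z).$$
By Scheffé's lemma this function is continuous, and it equals one on the diagonal. Consequently all members of $\mathbf\Psi^{\mathcal X}$ are continuous.

### 3.2 Confinement

Let $G$ be a recurrent network. Write $L_x(I)$ for the time spent by $Y$ at $x$ during $I$. Let $\zeta_l$ be the time at which the local time at $\rho$ reaches $l$.

The counting measure is invariant for $Y$. Excursions from $\rho$ that hit a set $D$ occur at rate $1/R(\rho,D)$ per unit of local time, where $R(\rho,D)$ is the effective resistance between $\rho$ and $D$. Thus, given $G$,
$$E\,L_x[0,\zeta_l]=l,\qquad P(Y\text{ hits }D\text{ before }\zeta_l)\le l/R(\rho,D).\tag{3.4}$$

Define
$$g_u(x,y)=\int_0^\infty e^{-v/u}P_x(Y_v=y)\,dv,\qquad W_u=\{x:g_u(\rho,x)>g(u)/2\}.$$

**Lemma 3.2.** *We have $|W_u|\le2u/g(u)$ and $R(\rho,W_u^c)\ge g(u)/4$. In particular, $B(\rho,r)\subseteq W_u$ if $r<g(u)/4$.*

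*Proof.* The first bound follows from $\sum_xg_u(\rho,x)=u$. The function $f=g_u(\rho,\cdot)/g(u)$ attains the minimum in
$$1/g(u)=\min\Bigl\{\mathcal E_G(f)+u^{-1}\sum_xf(x)^2:f(\rho)=1\Bigr\}.\tag{3.5}$$
So $(2f-1)_+$ equals one at $\rho$, vanishes outside $W_u$, and has energy at most $4/g(u)$. ∎

### 3.3 Convergence without compactness

Let $(G_n,\rho_n)$ be random recurrent networks, not necessarily unimodular, with Green functions $g_n$. Let $a_n>0$ and $b_n\to\infty$, and put $c_n=h(b_n)$ and $t_n=a_nc_n$. Consider the conditions
$$\lim_{r\to\infty}\limsup_{n}\mathbf P\bigl(|B(\rho_n,ra_n)|\le b_n/r\bigr)=0,\tag{C1}$$
$$\lim_{K\to\infty}\limsup_{n}\mathbf P\bigl(g_n(Ka_nb_n)\le Ma_n\bigr)=0\quad\text{for every }M.\tag{C2}$$

**Theorem 3.3.** *Suppose that $(V_n,R_n/a_n,\rho_n,\#/b_n)$ converges in distribution to a space $\mathcal X$ whose measure is non-atomic and has the root in its support. Assume (C2). Then, almost surely, $\mathcal X\in\mathbb F$ and $(\mathcal X,\nu)$ is recurrent. Moreover, the correlation families of the BTMs on $G_n$ at the times $t_n$ converge in distribution to $\mathbf\Psi^{\mathcal X}$.*

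Under the assumptions of [No], (C2) follows by testing (3.5) with the equilibrium potential of a large ball. For walks on trees, the passage from Gromov-vague convergence to finite-dimensional convergence goes back to [ALW2].

We drop the index $n$, and put $A_{r,\varepsilon}=\{x\in B(\rho,ra):\tau_x>\varepsilon c\}$.

**Lemma 3.4.** *Assume (C1) and (C2). Fix $m\in\mathbb N$ and $\eta,\lambda_*>0$.*

1. *There are $K$ and sets $W$ determined by $G$, with $|W|\le Kb$, that have the following property. For large $n$ and all rates at least $\lambda_*$, the walk stays in $W$ until its $m$-th mark with probability at least $1-\eta$.*
2. *For fixed rates, there are $r$ and $\varepsilon$ such that, for large $n$, all $m$ marks have their sites in $A_{r,\varepsilon}$ with probability at least $1-\eta$.*

*Proof.* Each choice below is made so that the exceptional probability is at most $\eta/6$.

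By (C1) and (2.2), there are $r_0$ and $\varepsilon_0$ such that $A_{r_0,\varepsilon_0}$ contains a vertex $z$. If marks are allowed only at $z$, then the mean local time at $\rho$ before a mark of rate $\lambda$ is the resistance from $\rho$ to a ground attached to $z$ by the resistance $t/(\lambda\tau_z)$. Allowing other marks, or starting elsewhere, can only reduce this mean. So the mean local time at $\rho$ between consecutive marks is at most
$$R(\rho,z)+\frac{t}{\lambda_*\tau_z}\le\Bigl(r_0+\frac1{\lambda_*\varepsilon_0}\Bigr)a .$$
We can therefore choose $M\ge1$ such that all $m$ marks occur before $\zeta=\zeta_{Ma}$.

By (C2), choose $K$ such that $g(Kab)\ge24Ma/\eta$. On this event put $W=W_{Kab}$, and otherwise put $W=\{\rho\}$. Lemma 3.2 gives $|W|\le Kb$. By (3.4), the walk stays in $W$ until $\zeta$. This proves (1).

By (3.4) and (2.2), the expected number of marks before $\zeta$ at vertices of $W$ with $\tau_x\le\varepsilon c$ is at most
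$$t^{-1}\max_j\lambda_j\cdot Kb\cdot Ma\cdot\mathbf E[\tau_\rho;\tau_\rho\le\varepsilon c]\le C\varepsilon^{1-\alpha}.$$
Choose $\varepsilon$ small. By (3.4) again, the expected number of vertices of $W\setminus B(\rho,ra)$ that have $\tau_x>\varepsilon c$ and are hit before $\zeta$ is at most $Kb\,\mathbf P(\tau_\rho>\varepsilon c)M/r$. Choose $r$ large. This proves (2). ∎

*Proof of Theorem 3.3.* Condition (C1) follows from the convergence of the spaces.

In a finite network, $\omega(x,y)\le1/R(x,y)$. Suppose that a sequence of resistance metrics on a finite set converges to a metric. The conductances are then bounded, and each of their limit points is a connected network with the limiting resistances. A network is determined by its resistances, so the conductances converge. Every finite configuration in the support of $\mu$ is a limit of configurations in $V_n$. Hence $R$ is a resistance metric and $\mathcal X\in\mathbb F$.

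Take $r$ such that the sphere of radius $r$ is almost surely $\mu$-null. Given $G$, the set $A=A_{r,\varepsilon}$ is a Bernoulli sample of the ball. By (2.2), the matrix $R/a$ on $A\cup\{\rho\}$, together with the weights $\tau_x/c$ on $A$, converges in distribution. Its limit is the corresponding object for $\{z\in Z:R(\rho,z)\le r,\ \nu_z>\varepsilon\}$. The limiting points are distinct from each other and from $\rho$, because $\mu$ is non-atomic.

Define *$A$-marks* by setting the intensity of marks to zero outside $A$. In the rescaled units, their sites form a Markov chain with kernels $\lambda U^A_\lambda(x,z)\tau_z/c$. Here $U^A_\lambda$ is the inverse of the matrix of the form
$$f\mapsto a\,\mathcal E_G(f)+\lambda\sum_{z\in A}(\tau_z/c)f(z)^2,$$
traced on $A\cup\{\rho\}$. By the preceding two paragraphs, these kernels and all pattern probabilities of $A$-marks converge jointly in distribution to their analogues for $(\mathcal X,\nu)$. If $A$ is empty, we set the pattern probabilities to zero.

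The test function in Lemma 3.2 gives, for every $A$,
$$\frac1{U^A_\lambda(\rho,\rho)}\le\frac{4a}{g(Kab)}+\lambda\,\frac{\tau(W_{Kab})}{c}.$$
By (C2) and (2.2), the right side is small in probability if $K$ is large and then $\lambda$ is small. This bound does not depend on $r$ or $\varepsilon$. Let $n\to\infty$ and then $A\uparrow Z$. The first part of Lemma 3.1 shows that $(\mathcal X,\nu)$ is recurrent.

By Lemma 3.1 and Scheffé's lemma, the law of the sites of the limiting $A$-marks converges in total variation, as $A\uparrow Z$, to that of the marks of the FIN process. In the discrete model, the marks and the $A$-marks agree whenever all marks have their sites in $A$. Lemma 3.4(2) and [Bi, Theorem 3.2] now give joint convergence of the pattern probabilities. Lemma 2.1 completes the proof. ∎

## 4 Returns of the walk and the arcsine law

Assumption 1.3 is in force in Sections 4–6. Extend $Y$ to negative times by an independent copy started at $\rho$. Then $Y$ does not explode. Moreover, the joint law of the network and the path, up to isomorphism, is invariant under time shifts and time reversal [AL, Section 4]. We refer to this as *stationarity*.

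Since $G$ is infinite, $p$ decreases to zero. Hence $g$ increases and $g(u)/u$ decreases to zero. So $a$ and $b$ are continuous and non-decreasing, $b(u)\to\infty$, and $t(u)$ increases continuously to infinity. The function $h$ is regularly varying with index $1/\alpha>1$. Therefore $u/t(u)\to0$, and Potter's bounds give
$$t(Ku)\ge Kt(u)/2\qquad\text{for all }K\ge1\text{ and all large }u.\tag{4.1}$$
We omit the argument $u$ from $a,b,c,t$ when it is clear.

### 4.1 Typical local times

**Lemma 4.1.** *Fix $K>0$, and let $I$ be a deterministic interval of length $Ku$.*

1. *The number $N(I)$ of vertices visited during $I$ satisfies $N(I)\lesssim b$.*
2. *The expected fraction of times $v\in I$ with $L_{Y_v}(I)\notin[a/M,Ma]$ tends to zero as $u\to\infty$ and then $M\to\infty$.*
3. *We have $g(u)\asymp a$, $N(u)\asymp b$ and $S(Ku)\lesssim t$.*
4. *For every $M$, $\lim_{K\to\infty}\limsup_u\mathbf P(S(Ku)\le Mt)=0$.*

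*Proof.* Part (1) follows from subadditivity and stationarity.

The fraction of $I$ spent at vertices with local time below $a/M$ is at most $N(I)a/(MKu)$. By stationarity, $L_{Y_v}(I)$ is stochastically dominated by $L_\rho[-Ku,Ku]$, whose mean given $G$ is at most $2e^Kg(u)\lesssim a$. This proves (2).

Apply (2) with $I=[0,u]$. Stationarity gives $L_\rho[-u,u]\gtrsim a$, and hence $g(u)\gtrsim a$. Also, with probability close to one for large $M$, at least $b/(2M)$ vertices have local time at least $a/M$. Thus $N(u)\gtrsim b$. The deepest trap among these vertices is $\gtrsim c$, so $S(u)\gtrsim t$. Applying this at the scale $Ku$ and using (4.1) gives (4).

By (1) and (2.2), the deepest trap visited during $I$ is $\lesssim c$. For each fixed $\varepsilon>0$ and large $u$,
$$\mathbf E\int_I\tau_{Y_v}1_{\{\tau_{Y_v}\le\varepsilon c\}}dv\le CK\varepsilon^{1-\alpha}t.\tag{4.2}$$
Taking $\varepsilon$ large gives $S(Ku)\lesssim t$. ∎

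### 4.2 Scales without returns

**Proposition 4.2.** *If $u_n\to\infty$ and $\xi(u_n)\to0$, then $\mathbf\Psi_{t(u_n)}\to\mathbf\Psi^{\rm A}$ in probability.*

*Proof.* The square of a pattern probability is a sum of pattern probabilities for twice as many replicas. The replicas in the arcsine model are independent. So, by Lemma 2.1 and Chebyshev's inequality, it suffices to prove convergence of the averaged pattern probabilities. Fix $K\ge1$ and $k\ge2$. Write $u=u_n$, and run $k$ walks $Y^1,\dots,Y^k$ during $[0,Ku]$.

*Step 1: local time is collected in a single short period.* The function $e^{-s/2}-e^{-s}$ is bounded below on $[\delta,2K]$. Hence
$$\mathbf E\bigl[L_\rho[\delta u,2Ku]\mid G\bigr]\le C_{\delta,K}\bigl(g(2u)-g(u)\bigr),$$
and this is $o(a)$ in probability. Choose $\delta_n\to0$ so slowly that $\mathbf P(L_\rho[\delta_nu,2Ku]>\delta_na/k)\to0$.

Let $L_x$ be the total local time of the $k$ walks at $x$. Call a visited vertex $x$ *good* if there are $i_x$ and $v_x\in[0,Ku]$ such that all but $\delta_na$ of $L_x$ is collected by $Y^{i_x}$ during $[v_x-\delta_nu,v_x+\delta_nu]$.

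Any two of the walks, with one of them reversed, form a stationary two-sided walk. Fix $i$ and $v\in[\delta_nu,Ku]$. Apart from the visits of $Y^i$ within time $\delta_nu$ of $v$, every visit to $Y^i_v$ occurs at a lag between $\delta_nu$ and $2Ku$ in one of these two-sided walks. So $Y_v^i$ is good with probability $1-o(1)$, uniformly in $v$. The total time spent at vertices that are not good is therefore $o(u)$ in probability.

*Step 2: the empirical measure.* On $\{1,\dots,k\}\times[0,K]\times[0,\infty)$, put
$$m_n=\frac1b\sum_{x\text{ good}}\delta_{(i_x,\ v_x/u,\ L_x/a)} .$$
By Lemma 4.1(1) and (2), the total masses are tight and the last coordinate $\ell$ is uniformly integrable in probability. Pass to a subsequence along which $m_n$ converges in distribution to a measure $m$. By Step 1 and Lemma 4.1(1), the projection of $\ell\,m$ on the first two coordinates is Lebesgue measure on each copy of $[0,K]$. Hence
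$$H^i(ds)=\int\ell^\alpha\,m(\{i\},ds,d\ell)$$
is a finite measure equivalent to Lebesgue measure on $[0,K]$.

*Step 3: the traps.* The traps are independent of the walks. Fix $\varepsilon>0$, and consider the points $(i_x,v_x/u,L_x/a,\tau_x/c)$ for good $x$ with $\tau_x>\varepsilon c$. By (2.2), they converge to the restriction to $\{y>\varepsilon\}$ of a process that, given $m$, is Poisson with intensity $m\otimes\alpha y^{-1-\alpha}dy$. The time that the BTM spends at such a vertex, divided by $t$, converges to $w=\ell y$.

In the full Poisson process, the points $(i,s,w)$ with $w>0$ have intensity $H^i(ds)\,\alpha w^{-1-\alpha}dw$. They are therefore the jumps of $s\mapsto\sigma^i(H^i[0,s])$, where the $\sigma^i$ are independent stable subordinators. In particular, their second coordinates are distinct, so the corresponding periods in Step 1 are disjoint for large $n$.

The remaining time is negligible. For each $\varepsilon'>0$, only $o(b)$ vertices that are not good have $L_x\ge\varepsilon'a$. With high probability none of them has $\tau_x>\varepsilon c$. The sum of all visited traps is $\lesssim c$. It follows that the traps above $\varepsilon c$ contribute $o(t)$ outside the periods just described. The traps below $\varepsilon c$ contribute at most $CkK\varepsilon^{1-\alpha}t$ in mean, by (4.2). The points with $y\le\varepsilon$ satisfy the same bound in the limit.

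Thus, outside a set of times whose length is small relative to $t$, each replica visits its own traps one after another. It stays at them for the lengths of the successive jumps of $\sigma^i(H^i[0,\cdot])$. A continuous time change does not alter the gaps in the range of a subordinator, and the rescaled marks have bounded densities. Let $n\to\infty$ and then $\varepsilon\to0$. The averaged pattern probabilities approach their arcsine values, up to an error of at most twice the limiting probability that some mark comes after the corresponding time $S^i(Ku)$. By Lemma 4.1(4), this error tends to zero as $K\to\infty$. ∎

### 4.3 Scales with returns

In this subsection all marks have rate one. For $\delta\le1$, splitting the integral at $\delta u$ and using the monotonicity of $p$ gives
$$g(2u)-g(u)=\int_0^\infty\bigl(e^{-v/2u}-e^{-v/u}\bigr)p(v)\,dv\le\delta g(u)+u\,p(\delta u).\tag{4.3}$$

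**Proposition 4.3.** *Suppose that $u_n\to\infty$ and $\inf_n\xi(u_n)>0$. At the times $t(u_n)$, the probabilities*
$$\mathbf P\bigl(X(T_1)=X(T_3)\ne X(T_2)\bigr)\qquad\text{and}\qquad\mathbf P\bigl(X^1(T^1_1)=X^2(T_1^2)\bigr)$$
*have positive lower limits.*

*Proof.* The positive constants $\eta_j$ below do not depend on $n$.

Since $g(2u)/g(u)\in[1,2]$, there is $\delta>0$ such that $g(2u)\ge(1+2\delta)g(u)$ with probability bounded below. On this event, (4.3) gives $up(\delta u)\ge\delta g(u)$. So $L_\rho[\delta u/2,\delta u]$ has conditional mean at least $\delta^2g(u)/2$. Its conditional second moment is at most $2e^2g(u)^2$, by the Markov property.

Put $w=\delta u/4$. The Paley–Zygmund inequality, the conditional independence of the two halves of $Y$, and $g(u)\gtrsim a$ give
$$\mathbf P\bigl(L_\rho[2w,4w]\wedge L_\rho[-4w,-2w]\ge\eta_1a\bigr)\ge\eta_1 .$$

Let $J_1=[-5w,-w]$, $J_2=[-w,w]$ and $J_3=[w,5w]$. By stationarity and Lemma 4.1(2), for a suitable $M$, a positive expected fraction of the times $v\in J_2$ satisfy
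$$L_{Y_v}(J_1)\wedge L_{Y_v}(J_3)\ge\eta_1a,\qquad L_{Y_v}(J_2)\in[a/M,Ma].$$
Hence, with probability at least $\eta_2$, there are at least $\eta_2b$ vertices whose local time in each of $J_1,J_2,J_3$ is at least $\eta_2a$.

By (2.2) and Lemma 4.1(3), there is $M'$ such that the following event has probability at least $\eta_3$. Two distinct such vertices $x,y$ have $\tau_x,\tau_y\ge c$, and $\int_{-5w}^{5w}\tau_{Y_v}dv\le M't$.

Given the path and the traps, the marks form a Poisson process with intensity $\tau_{Y_v}dv/t$. Consider the event that $[-5w,5w]$ contains exactly three marks: one at $x$ during $J_1$, one at $y$ during $J_2$, and one at $x$ during $J_3$. Its conditional probability is at least $\eta_2^3e^{-M'}$. Moving the origin of time to $-5w$ proves the first assertion.

For the second, use the two halves of $Y$ as the two replicas. Require exactly two marks in $[-5w,5w]$, both at $x$, one during $J_1$ and one during $J_3$. ∎

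The constant in the next lemma is the probability that three samples from the Poisson–Dirichlet distribution with parameters $(\alpha,0)$ coincide. The argument adapts the usual computation for that distribution; compare [PY].

**Lemma 4.4.** *We have*
$$\limsup_{t\to\infty}\mathbf P\bigl(X(T_1)=X(T_2)=X(T_3)\bigr)\le\tfrac12(1-\alpha)(2-\alpha).$$

*Proof.* Put $z_v=L_{Y_v}[0,v]/t$. Given $(Y,\tau)$, the probability that the first three marks have the same site and occur before the time $Ku$ of $Y$ is
$$\int_0^{Ku}\tfrac12\bigl(z_v\tau_{Y_v}\bigr)^2\,t^{-1}\tau_{Y_v}e^{-S(v)/t}\,dv .$$
Since $S(v)=\sum_x\tau_xL_x[0,v]$, averaging over the independent traps gives
$$\int_0^{Ku}\psi(z_v)\,\mathbf E\bigl[t^{-1}\tau_{Y_v}e^{-S(v)/t}\mid Y\bigr]dv,\qquad\psi(z)=\frac{z^2\,\mathbf E[\tau_\rho^3e^{-z\tau_\rho}]}{2\,\mathbf E[\tau_\rho e^{-z\tau_\rho}]} .$$
Without the factor $\psi$, the integral is at most one. Also $z_v\le Ku/t\to0$. By Karamata's theorem, for $j\ge1$ and $z\to0$,
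$$\mathbf E[\tau_\rho^je^{-z\tau_\rho}]\sim\alpha\Gamma(j-\alpha)z^{-j}\,\mathbf P(\tau_\rho>1/z).$$
So $\psi(0+)=\frac12(1-\alpha)(2-\alpha)$. Finally, let $K\to\infty$ and use Lemma 4.1(4). ∎

## 5 Tightness of the resistance metric spaces

**Lemma 5.1.** *If $\liminf_u\xi(u)>0$, then there are $\kappa,C>0$ such that*
$$a(Ku)\ge C^{-1}K^\kappa a(u)\qquad\text{for all }u,K\ge1.\tag{5.1}$$

*Proof.* Suppose that $\xi\ge\eta$ for large $u$. The variable $\log(g(2^mu)/g(u))$ lies in $[0,m]$ and has mean at least $m\eta$. So it is at least $m\eta/2$ with probability at least $\eta/2$.

Since $g\asymp a$, there is $C$, independent of $m$ and of large $u$, such that this variable is at most $\log(a(2^mu)/a(u))+C$ with probability greater than $1-\eta/2$. The two events intersect. Monotonicity of $a$ gives (5.1). ∎

Under (5.1), $g(u)\to\infty$ almost surely, so $G$ is recurrent. Also, (C2) holds with the scales $a(u)$ and $b(u)$.

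**Lemma 5.2.** *Under (5.1), $|B(\rho,ra(u))|\asymp b(u)$ for every $r>0$. In particular, (C1) holds.*

*Proof.* For large $K$, we have $g(Ku)>4ra$ with probability close to one. Lemma 3.2 then gives $|B(\rho,ra)|\le|W_{Ku}|\le Kb/(2r)$.

For the lower bound, fix $\eta>0$. Choose $\delta$, then $M$, then $K$, such that the following hold with probability at least $1-\eta$:

- $N(u)\ge\delta b$;
- $u\le\zeta_{Ma}$;
- $|W_{Ku}|\le Kb$, and $Y$ stays in $W_{Ku}$ until $\zeta_{Ma}$.

This is possible by Lemma 4.1(3), Lemma 3.2 and (3.4). On the event $|W_{Ku}|\le Kb$, the expected number of vertices of $W_{Ku}\setminus B(\rho,r_0a)$ hit before $\zeta_{Ma}$ is at most $KbM/r_0$. Hence, for large $r_0$ and all large $u$,
$$\mathbf P\bigl(|B(\rho,r_0a)|\ge\delta b/2\bigr)\ge1-2\eta .$$
Given $r$, use (5.1) to choose $K'\ge1$ with $r_0a(u/K')\le ra(u)$. Apply the last bound at the scale $u/K'$, and note that $b(u/K')\ge b(u)/K'$. ∎

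The next lemma excludes long ranges of scales on which the walk finds few new vertices.

**Lemma 5.3.** *Conditions (5.1) and (1.1) imply (P).*

*Proof.* It suffices to find $K$ such that $b(Ku)\ge2b(u)$ for all large $u$. Suppose instead that, for every $K$, there are arbitrarily large $u$ with $b(Ku)\le2b(u)$. Let $T_1$ and $T_2-T_1$ be independent exponential times with means $t(u)$ and $t(Ku)$, and put $x_j=X(T_j)$.

Apply Lemma 3.4(2) at the scale $u$, and Lemma 3.4(1) at the scale $Ku$ with $\lambda_*=1$. The latter gives a set $W$ with $|W|\le Cb(Ku)\le2Cb(u)$. By (2.2), there are $\varepsilon$ and $M$, independent of $K$, such that with probability at least $1/2$,
$$\tau_{x_1}\ge\varepsilon c(u),\qquad x_2\in W,\qquad\tau(W)\le Mc(u).$$

The resolvent kernel of $X$ with respect to the measure $\tau$ is symmetric, and each of its rows is largest on the diagonal. Hence
$$P^\tau(x_2=z\mid x_1=x)\le(\tau_z/\tau_x)\,P^\tau(x_2=x\mid x_1=x).$$
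Summing over $z\in W$ gives
$$\mathbf P(x_2=x_1)\ge\mathbf E\bigl[\tau_{x_1}/\tau(W);\ x_2\in W\bigr]\ge\varepsilon/(2M).$$

On the other hand, (2.1) and (4.1) give
$$\mathbf P(x_2=x_1)\le\mathbf P\bigl(X(T_1)=X(T_1/\theta)\bigr)+\mathbf P(T_2<T_1/\theta)\le\Lambda(\theta)+\frac2{\theta K}+o(1).$$
Taking $\theta$ small and then $K$ large gives a contradiction. ∎

**Proposition 5.4.** *Under (P), the spaces $\mathcal X_u$ are tight as $u\to\infty$. For every limit point, almost surely, the root is in the support of $\mu$, the measure $\mu$ is non-atomic, and $\mu(F)=\infty$.*

*Proof.* Let $\mathcal P$ be an isomorphism-invariant property of vertices. Send unit mass from $y$ to $x$ if $R(x,y)\le ra$, $x$ has $\mathcal P$, and $|B(x,ra)|\le Mb$. The mass transport principle gives
$$\mathbf E\Bigl[b^{-1}\#\{x\in B(\rho,ra):x\text{ has }\mathcal P\};\ |B(\rho,2ra)|\le Mb\Bigr]\le M\,\mathbf P(\rho\text{ has }\mathcal P).\tag{5.2}$$
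By Lemma 5.2, the rescaled masses of balls are tight. So the restriction on the left has probability close to one for large $M$.

First let $\mathcal P$ be the property $|B(x,\varepsilon a)|\le\delta b$. By Lemma 5.2 and (5.2), the vertices of $B(\rho,ra)$ with this property have small rescaled mass when $\delta$ is small. Taking a maximal separated set shows that the other vertices are covered by at most $|B(\rho,(r+\varepsilon)a)|/(\delta b)$ balls of radius $2\varepsilon a$. The criterion in Section 2.2 gives tightness. The lower bound in Lemma 5.2 shows that the root is in the support of every limit.

Next let $\mathcal P$ be the property $|B(x,\varepsilon a)|>\delta b$. Since $\varepsilon a(u)\le a(\varepsilon u)$, Lemma 5.2 and (P) give
$$|B(\rho,\varepsilon a(u))|\lesssim b(\varepsilon u)\le C\varepsilon^\kappa b(u),$$
uniformly in $\varepsilon\le1$. So the right side of (5.2) vanishes as $u\to\infty$ and then $\varepsilon\to0$. An atom of mass greater than $\delta$ in the open ball of radius $r$ would, for every $\varepsilon$, produce more than $\delta b$ vertices with $\mathcal P$ in the approximating balls. Thus $\mu$ is non-atomic.

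Finally, $|B(\rho,Ka(u))|\ge|B(\rho,a(Ku))|\gtrsim b(Ku)\ge C^{-1}K^\kappa b(u)$, uniformly in $K\ge1$. Hence $\mu(F)=\infty$. ∎

## 6 Proof of the main results

### 6.1 Proof of Theorem 1.6

Condition (1) is equivalent to $\xi(u)\to0$. It implies (2) by Proposition 4.2, and (2) implies (3) and (4).

Assume (3). For marks of rate one, $T_1/T_3$ has density $2(1-\theta)$ on $(0,1)$. Let $\beta$ have the distribution function $\mathrm{Asl}_\alpha$, that is, the Beta$(\alpha,1-\alpha)$ law. Dominated convergence gives
$$\mathbf P\bigl(X(T_1)=X(T_3)\bigr)\to\int_0^12(1-\theta)\mathrm{Asl}_\alpha(\theta)\,d\theta=\mathbf E(1-\beta)^2=\tfrac12(1-\alpha)(2-\alpha).\tag{6.1}$$

The bound of Lemma 4.4 is in fact a limit. Indeed, in its proof, the integral without $\psi$ is the probability given $Y$ that the first mark occurs before $S(Ku)$. By Lemma 4.1(4), its mean tends to one as $u\to\infty$ and then $K\to\infty$. Since $\psi(z_v)\to\psi(0+)$ uniformly on $[0,Ku]$, we obtain
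$$\mathbf P\bigl(X(T_1)=X(T_2)=X(T_3)\bigr)\to\tfrac12(1-\alpha)(2-\alpha).\tag{6.2}$$
Subtracting (6.2) from (6.1) gives $\mathbf P(X(T_1)=X(T_3)\ne X(T_2))\to0$. By Proposition 4.3, $\xi(u)\to0$.

Assume (4). The Cauchy–Schwarz inequality gives
$$\mathbf EQ_t(r,s)\le\bigl(\mathbf EQ_t(r,r)\,\mathbf EQ_t(s,s)\bigr)^{1/2}\to0 .$$
Hence $\mathbf P(X^1(T^1_1)=X^2(T^2_1))\to0$, and Proposition 4.3 again gives $\xi(u)\to0$. ∎

### 6.2 Proof of Theorem 1.7

The necessity of (c) rests on the fact that the FIN process determines its space.

**Lemma 6.1.** *Let $\mathcal X$ be a random element of $\mathbb F$ such that $(\mathcal X,\nu)$ is almost surely recurrent. Then $\mathbf E\mathbf\Psi^{\mathcal X}$ determines the law of $\mathcal X^\circ$.*

*Proof.* Let $\Gamma$ be the partition of $\mathbb N\times\mathbb Q_{>0}$ induced by the values $X^i(s)$. Its averaged law is determined by $\mathbf E\mathbf\Psi^{\mathcal X}$. We recover $\mathcal X^\circ$ from $\Gamma$ by countably many limits.

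By recurrence and (3.3), $U_\lambda(x,y)>0$ for small $\lambda$, for any fixed $x$ and $y$. By (3.2), each atom is therefore occupied with positive probability at some rational time. So the blocks of $\Gamma$ are almost surely in bijection with $Z$.

The law of large numbers over the replicas recovers $P_s(x,z)$ for $x\in Z\cup\{\rho\}$, $z\in Z$ and rational $s$. By continuity and (3.2), it recovers $U_\lambda(x,z)\nu_z$.

Let $z_0=X^1(1)$. Symmetry of $U_\lambda$ gives the ratios $\nu_z/\nu_{z_0}$, and hence $\nu_{z_0}U_\lambda(x,z)$. Since $Z$ is dense, $U_\lambda(\rho,\rho)=\sup_zU_\lambda(\rho,z)$. Formula (3.3) now gives the metric $\nu_{z_0}R$ on $Z\cup\{\rho\}$, whose completion is $F$.

Finally, the law of large numbers for the Poisson process gives
$$\varepsilon^\alpha\sum_{z:\ \nu_z/\nu_{z_0}>\varepsilon}\delta_z\ \longrightarrow\ \nu_{z_0}^{-\alpha}\mu\qquad(\varepsilon\to0),$$
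almost surely, weakly on balls with null boundary. We have recovered $\nu_{z_0}^{-1}\cdot\mathcal X$, and its normalization is $\mathcal X^\circ$. ∎

*Proof of Theorem 1.7.* Part (1) follows from Proposition 5.4 and Theorem 3.3. For its last assertion, note that $Q^{\mathcal X}(1,1)=\sum_zP_1(\rho,z)^2>0$ for every limit point.

We turn to (2). The function that defines $s(\mathcal X)$ is continuous in $\mathcal X$, and it is strictly increasing in $s$ when the root is in the support. So $s(\mathcal X)$ and $\mathcal X^\circ$ are continuous at such spaces.

If (c) holds, then all limit points $\mathcal X$ of $\mathcal X_u$ give the same law of $\mathcal X^\circ$. They therefore give the same law of $\mathbf\Psi^{\mathcal X}$, and (b) follows from (1). Bounded convergence shows that (b) implies (a). If (a) holds, then all limit points give the same $\mathbf E\mathbf\Psi^{\mathcal X}$, and (c) follows from Lemma 6.1.

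For (3), let $\mathcal X$ be a limit point. By (a), $\Lambda$ exists and
$$\Lambda(\theta)=\mathbf E\Phi^{\mathcal X}(1,1/\theta)=\mathbf E\sum_zP_1(\rho,z)P_{1/\theta-1}(z,z).$$
Since $\mu(F)=\infty$, we have $\nu(F)=\infty$. So $\mathcal D$ contains no non-zero constant, and the spectral theorem gives $P_s(z,z)\to0$ as $s\to\infty$. Thus $\Lambda(0+)=0$.

It remains to find $d_s$. For large $r$, let $u(r)$ be the smallest $u$ with $a(u)=r$, and put $\mathsf v(r)=b(u(r))$. Lemma 5.2 and (P) give
$$|B(\rho,r)|\asymp\mathsf v(r),\qquad \mathsf v(r)\le\mathsf v(Kr)\le(CK)^{1/\kappa}\mathsf v(r)\quad(K\ge1).$$
By (1), $s=s(\mathcal X_{u(r)})\asymp1$. The mass of the ball of radius $K$ about the root in $\mathcal X^\circ_{u(r)}$ is
$$s^\alpha\,|B(\rho,Ksr)|/\mathsf v(r).$$
With probability at least $3/4$, this is within a factor $C_1$ of $\mathsf v(Kr)/\mathsf v(r)$. Here $C_1$ is independent of $K\ge1$ and of large $r$.

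For all but countably many $K$, this mass converges in distribution by (c). Let $f(K)\in(0,\infty)$ be a median of the limit. It follows that
$$\frac{f(K)}{2C_1}\le\frac{\mathsf v(Kr)}{\mathsf v(r)}\le2C_1f(K)\qquad\text{for all large }r .$$
Iterating shows that the upper and lower limits of $\log\mathsf v(r)/\log r$ differ by at most $2\log(2C_1)/\log K$. Let $K\to\infty$. The limit $D$ exists, and $D\in(0,\infty)$ by (P). Since $u(r)=r\,\mathsf v(r)$, we obtain $a(u)=u^{1/(1+D)+o(1)}$.

Finally, monotonicity of $p$ gives
$$u\,p(u)\le e\,g(u),\qquad g(Ku)\le e\,g(u)+Ku\,p(u).$$
Together with $g\asymp a$ and (5.1), this yields $u\,p(u)\asymp a(u)$. The assertion holds with $d_s=2D/(1+D)$. ∎

### 6.3 Proof of Theorem 1.5 and Corollary 1.8

Suppose first that $\liminf_u\xi(u)=0$. Proposition 4.2 gives the arcsine law along a sequence of times. Since the limit in (1.1) exists, $\Lambda=\mathrm{Asl}_\alpha$. Theorem 1.6 then gives (A).

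Suppose next that $\liminf_u\xi(u)>0$. Lemmas 5.1 and 5.3 give (P). Theorem 1.7(1) gives tightness, localization, and the identity $\Lambda(\theta)=\mathbf E\Phi^{\mathcal X}(\theta,1)$ for every limit point. Since $g$ is not slowly varying, Theorem 1.6 gives $\Lambda\ne\mathrm{Asl}_\alpha$. This is (F), and it excludes (A).

In Corollary 1.8, necessity follows from Theorems 1.5 and 1.7(2). Sufficiency follows from Theorems 1.6 and 1.7. ∎

## 7 Applications

In this section, $(G,\rho)$ is infinite and unimodular, with $\mathbf E\,\omega(\rho)<\infty$.

**Lemma 7.1.** *Assumption 1.3 holds, with $a\asymp a'$, if there is a deterministic function $a'$ satisfying either of the following:*

1. *$g(u)\lesssim a'(u)$ and $\mathbf E[1/g(u)]\le C/a'(u)$;*
2. *$g(u)\asymp a'(u)$, and $a'$ satisfies (5.1).*

*Proof.* In both cases $g\asymp a'$, so $a\asymp a'$.

In case (1), let $\mathsf e$ be an independent exponential time with mean $u$. The walk hits $x$ before $\mathsf e$ with probability $g_u(\rho,x)/g_u(x,x)$. Mass transport gives
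$$e^{-1}\mathbf EN(u)\le\mathbf EN(\mathsf e)=\mathbf E\sum_x\frac{g_u(\rho,x)}{g_u(x,x)}=\mathbf E\sum_x\frac{g_u(x,\rho)}{g(u)}=u\,\mathbf E\frac1{g(u)} .$$

In case (2), choose $M$ such that $u\le\zeta_{Ma}$ with probability close to one. For large $K$, Lemma 3.2 and (3.4) show that, with probability close to one, $N(u)\le|W_{Ku}|\le Kb$. ∎

In particular, the assumption holds whenever $g$ is deterministic, as on transitive networks.

### 7.1 Transient networks

**Corollary 7.2.** *If $G$ is almost surely transient, then $\mathbf\Psi_t\to\mathbf\Psi^{\rm A}$ in probability.*

*Proof.* The function $g$ increases to a finite limit, so it is slowly varying. Considering only the first holding time gives $1/g(u)\le\omega(\rho)+1/u$. Apply Lemma 7.1(1) with $a'=1$, and then Theorem 1.6. ∎

This covers, without heat kernel or mixing estimates, transient clusters of invariant percolation on Cayley graphs and supercritical unimodular Galton–Watson trees of finite mean degree conditioned to survive.

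### 7.2 Mated-CRT maps

Let $G$ be the mated-CRT map with parameter $\gamma\in(0,2)$; see [GM, Section 1.2] for its definition. We regard edge multiplicities as conductances. This random planar triangulation has vertex set $\mathbb Z$ and a shift-invariant law, so it is unimodular. It is recurrent, and its root degree has an exponential tail [GM, GMS]. We use three known facts.

- **(M1)** Given $G$, the expected number of visits of simple random walk to $\rho$ in $n$ steps, divided by $\omega(\rho)$, is $\lesssim\log n$ [GM, Theorem 1.4].
- **(M2)** There are $\beta,C>0$ such that, with probability at least $1-Cn^{-\beta}$, the graph ball $D_n$ about $\rho$ satisfies $R(\rho,D_n^c)\ge C^{-1}\log n$ [GMS, Theorem 1.4] and $|D_n|\le n^C$ [GHS, Section 3].
- **(M3)** Embed the map in the plane with cell size $\epsilon$, and speed up simple random walk from $\rho$ by a suitable factor of order $1/\epsilon$. The walk then converges in distribution, locally uniformly, to Liouville Brownian motion started at the origin [BG, Theorem 1.2 and Remark 1.3].

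**Corollary 7.3.** *On the mated-CRT map, for all $\gamma\in(0,2)$ and $\alpha\in(0,1)$, we have $\mathbf\Psi_t\to\mathbf\Psi^{\rm A}$ in probability.*

*Proof.* By stationarity and the ergodic theorem, the number of jumps of $Y$ up to time $v$, divided by $v$, has an almost surely positive and finite limit.

With $\mathsf e$ as above, (M1) therefore gives $L_\rho[0,\mathsf e]\lesssim\log u$. Given $G$, this local time is exponential with mean $g(u)$. Hence $g(u)\lesssim\log u$.

Take $n=\lfloor u^{1/(2C)}\rfloor$. On the event in (M2), formula (3.5) gives
$$1/g(u)\le1/R(\rho,D_n^c)+|D_n|/u\le C'/\log u .$$
Off this event, use $1/g(u)\le\omega(\rho)+1$ and the Cauchy–Schwarz inequality. We obtain $\mathbf E[1/g(u)]\le C''/\log u$, so Lemma 7.1(1) applies.

Liouville Brownian motion does not return to its starting point. By (M3), the probability that $Y$ visits $\rho$ during $[\delta u/2,\delta u]$ therefore tends to zero for every $\delta\in(0,1)$. By the Markov property,
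$$\tfrac12\delta u\,p(\delta u)\le e\,g(u)\,\mathbf P\bigl(Y\text{ visits }\rho\text{ during }[\delta u/2,\delta u]\mid G\bigr).$$
Inequality (4.3) shows that $g$ is slowly varying, and Theorem 1.6 applies. ∎

### 7.3 Strongly recurrent networks

The volume and resistance bounds usually used to compute a spectral dimension already identify the regime, without any knowledge of a scaling limit.

**Corollary 7.4.** *Suppose that there are $D>0$ and finite sets $D_r\ni\rho$ such that*
$$|D_r|\asymp r^D,\qquad\max_{x\in D_r}R(\rho,x)\lesssim r,\qquad R(\rho,D_r^c)\gtrsim r .$$
*Then Theorem 1.7 applies, with $a(u)\asymp u^{1/(1+D)}$. In particular, the BTM localizes, every limit point of $\mathbf\Psi_t$ is a FIN family, and the arcsine law fails.*

*Proof.* The last hypothesis implies recurrence. A function with $f(\rho)=1$ is either at least $1/2$ throughout $D_r$, or has energy at least $1/(4\max_{x\in D_r}R(\rho,x))$. So (3.5) gives
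$$\min\Bigl\{\frac{|D_r|}{4u},\ \frac1{4\max_{x\in D_r}R(\rho,x)}\Bigr\}\le\frac1{g(u)}\le\frac1{R(\rho,D_r^c)}+\frac{|D_r|}u .$$
Hence $g(r^{1+D})\asymp r$. Apply Lemma 7.1(2) and Theorems 1.6 and 1.7. ∎

For example, Kozma and Nachmias [KN] proved these bounds with $D=2$ for intrinsic balls in the high-dimensional incipient infinite cluster. That cluster is unimodular, since it is a local limit of size-biased subcritical clusters [HJ].
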